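\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\su}{\subseteq}
\newcommand{\Fpn}{\mathbb{F}_p^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{Large three-term progression free sets in $\mathbb{F}_p^n$\\ from the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Elsholtz, Proske and Sauermann showed that for fixed $m\ge 2$ and large $n$, the group $\Z_m^n$ has a three-term progression free subset of size at least $(cm)^n$, where $c>1/2$ is an absolute constant. We give a short self-contained proof of this theorem. Our two-dimensional building block is defined so that the wrap-around modulo $m$ is controlled by one application of the triangle inequality. Its area is $19/64$, so the simpler proof also raises their constant from $\sqrt{7/24}=0.5400\ldots$ to $\sqrt{19}/8=0.5448\ldots$.
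\end{abstract}

\section{Introduction}

For a finite abelian group $G$, let $r_3(G)$ be the largest size of a subset of $G$ in which no three distinct elements satisfy $x+z=2y$. Determining the exponential growth rate of $r_3(\Fpn)$, for a fixed odd prime $p$, is a long-standing problem in additive combinatorics. Ellenberg and Gijswijt \cite{EG} showed that this rate is less than $p$. In the other direction, the constructions of Salem and Spencer \cite{SS} and of Behrend \cite{Behrend} give $r_3(\Fpn)\ge ((p+1)/2)^{n-o(n)}$. They use only half of the residues in each coordinate, so that sums never wrap around modulo $p$. In 2024, Elsholtz, Proske and Sauermann \cite{EPS} went beyond the resulting factor $1/2$ by proving that $r_3(\Fpn)\ge (cp)^n$ for all $0<c<\sqrt{7/24}$ and large $n$. We give a simpler proof of their result, with a slightly wider range of $c$.

\begin{theorem}\label{thm-prime}
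Let $0<c<\sqrt{19}/8$, for instance $c=0.544$, and let $p$ be a prime. Then $r_3(\Fpn)\ge (cp)^n$ once $n$ is large enough in terms of $p$ and $c$.
\end{theorem}

As in \cite{EPS}, the modulus need not be prime. Theorem \ref{thm-prime} is the case $m=p$ of the next statement.

\begin{theorem}\label{thm-general}
For all integers $m,n\ge 2$, we have
\[r_3(\Z_m^n)\ge n^{-m^2}\Big(\frac{\sqrt{19}}{8}\cdot m\Big)^{n-1}.\]
In particular, if $0<c<\sqrt{19}/8$, then $r_3(\Z_m^n)\ge (cm)^n$ once $n$ is large enough in terms of $m$ and $c$.
\end{theorem}

The proof in \cite{EPS} starts from a union of polygons of area $7/24$ in the two-dimensional torus. A case analysis shows that this set is \emph{reducible}: each non-empty finite subset has a point that is not a mid-point of two others. A Salem--Spencer argument then lifts the set to high dimensions. Hunter \cite{Hunter} and Elsholtz, Hunter, Proske and Sauermann \cite{EHPS} lifted trimmed versions of such sets by means of sums of squares, and thereby also improved Behrend's bound in the integers. The simplest earlier proof that we know of is contained in recent work of Elsholtz and Roth \cite[Sections 2--4]{ER}. They use a variant of the set in \cite{EPS}, again of area $7/24$, whose slices are all reducible. They determine in which parts of the set the three terms of a harmful wrapped progression would have to lie, rule this out by comparing the boundaries of these parts, deduce that the whole set is reducible, and apply the Salem--Spencer lifting. With a more elaborate argument they reach area $0.2943\ldots$ in dimension two. With a tower of sets in growing dimension and a computer calculation they reach $c=0.554993$, which is larger than our constant.

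Our overall plan comes from these papers. The use of a randomly shifted two-dimensional building block, on which one first controls a ``level'' by a one-sided inequality and then works within a level, is due to \cite{EPS}. The two kinds of slices that we use (subsets of a half-circle, and of the preimage of a half-circle under doubling) appear in \cite[Definition 4.1]{ER}. The use of Behrend's spheres with such a block follows \cite{Hunter,EHPS}. The new ingredient is the block itself, specifically the double inequality in (\ref{eq-T}) below. It makes the one-sided inequality an instance of the triangle inequality, valid wherever the three points lie. The shape of the block is then needed only to compute its area, which is $19/64=0.2968\ldots$. The proof uses no reducibility and no trimming, and it is the same for odd and even $m$.

Section \ref{sect-overview} reduces Theorem \ref{thm-general} to the existence of the block, which is constructed in Section \ref{sect-construction}. Section \ref{sect-concluding} contains some remarks that are not needed for the proof.

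\section{Proof Overview}
\label{sect-overview}

Let $\T=\R/\Z$. The following definition lists what we need from a subset of the torus $\T^2$.

\begin{definition}\label{defi-block}
A measurable set $T\su \T^2$ is a \emph{building block} if there are functions $f,g:T\to [0,\infty)$ such that for all $x,y,z\in T$ with $x+z=2y$:
\begin{itemize}
\item[(i)] $f(x)+f(z)\ge 2f(y)$.
\item[(ii)] If $f(x)=f(y)=f(z)$, then $g(x)+g(z)=2g(y)$.
\item[(iii)] If $f(x)=f(y)$ and $g(x)=g(y)$, then $x=z$.
\end{itemize}
\end{definition}

The classical example is the square $[0,1/2)^2$, of area $1/4$, with its two coordinates as $f$ and $g$. Behrend's argument applies to every building block, and there is one with larger area.

\begin{proposition}\label{prop-lift}
If there is a building block of area $\mu$, then $r_3(\Z_m^{2k})\ge (\mu m^2)^k/(k+1)^{m^2}$ for all positive integers $m$ and $k$.
\end{proposition}

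\begin{proposition}\label{prop-block}
There is a building block of area $19/64$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-general}, assuming Propositions \ref{prop-lift} and \ref{prop-block}]
Take $\mu=19/64$ and $k=\lfloor n/2\rfloor$. Then $\Z_m^{2k}$ embeds in $\Z_m^n$, and we have $2k\ge n-1$, $k+1\le n$ and $\sqrt{\mu}\, m>1$. Hence $r_3(\Z_m^n)\ge (\sqrt{\mu}\, m)^{n-1}/n^{m^2}$. For fixed $m$ and $0<c<\sqrt{\mu}$, this exceeds $(cm)^n$ when $n$ is large.
\end{proof}

To prove Proposition \ref{prop-lift}, we use the strict convexity of spheres in the following form.

\begin{fact}\label{fact-sphere}
If $u,v,w\in [0,\infty)^k$ have the same Euclidean length and $u+w\ge 2v$ in every coordinate, then $u=v=w$.
\end{fact}

\begin{proof}
As the lengths are equal, $\|u-v\|_2^2+\|w-v\|_2^2=2\langle v,\,2v-u-w\rangle\le 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lift}]
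Let $T$ be a building block of area $\mu$, with functions $f$ and $g$. Identify $\Z_m^2$ with the subgroup $H=(\frac1m\Z/\Z)^2$ of $\T^2$. For a uniformly random $\theta\in\T^2$, the set $S=T\cap(\theta+H)$ has expected size $\mu m^2$, so we can fix $\theta$ with $|S|\ge \mu m^2$.

For $x=(x_1,\dots,x_k)\in S^k$, put $\mathbf{f}(x)=(f(x_1),\dots,f(x_k))$ and $\mathbf{g}(x)=(g(x_1),\dots,g(x_k))$. The lengths of these two vectors depend only on how often each of the at most $m^2$ points of $S$ occurs in $x$. By the pigeonhole principle, both lengths are constant on some set $A\su S^k$ with $|A|\ge |S|^k/(k+1)^{m^2}$.

Let $x,y,z\in A$ satisfy $x+z=2y$. By (i) and Fact \ref{fact-sphere}, we have $\mathbf{f}(x)=\mathbf{f}(y)=\mathbf{f}(z)$. By (ii) and Fact \ref{fact-sphere}, we then have $\mathbf{g}(x)=\mathbf{g}(y)=\mathbf{g}(z)$. Now (iii) gives $x=z$. Thus $A$ is three-term progression free, and so is its translate $A-(\theta,\dots,\theta)\su H^k\cong \Z_m^{2k}$.
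\end{proof}

\section{Construction of the building block}
\label{sect-construction}

For $t\in\T$, let $\{t\}$ be its representative in $[0,1)$, and let $\|t\|$ be its distance to the nearest integer. Recall that $\|s+t\|\le \|s\|+\|t\|$. We write the points of $\T^2$ as $(a,b)$, where $a\in[0,1)$ is a real number and $b\in\T$.

\begin{definition}\label{defi-T}
Put
\[f(a,b)=a\qquad\text{and}\qquad g(a,b)=\begin{cases}\{b+1/4\}&\text{if }a\le 5/8,\\ \{2b-1/4\}&\text{if }a>5/8,\end{cases}\]
and let $T$ be the set of all $(a,b)\in\T^2$ with
\begin{equation}\label{eq-T}
2\|b\|<a<\frac12+\|2b\|\qquad\text{and}\qquad g(a,b)<\frac12.
\end{equation}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=5.5]
\draw[gray!50] (0,0) rectangle (1,1);
\draw[gray!50,dashed] (0,0.625) -- (1,0.625);
\fill[blue!30] (0,0) -- (0.5,0.5) -- (0.5,0.625) -- (0.125,0.625) -- (0,0.5) -- cycle;
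\fill[blue!30] (0.25,0.625) -- (0.625,0.625) -- (0.75,0.75) -- (0.5,1) -- (0.25,0.75) -- cycle;
\draw[blue] (0.5,0.5) -- (0.5,0.625) -- (0.625,0.625);
\draw[blue] (0.125,0.625) -- (0.25,0.625) -- (0.25,0.75);
\draw[thick] (0,0) -- (0.75,0.75) -- (0.5,1) -- (0,0.5) -- cycle;
\draw[->] (0,0) -- (1.1,0) node[anchor=west]{$r=2\|b\|$};
\draw[->] (0,0) -- (0,1.1) node[anchor=south]{$a$};
\draw (0,0) node[anchor=north east]{$0$};
\draw (0.25,0.01) -- (0.25,0) node[anchor=north]{$\frac14$};
\draw (0.5,0.01) -- (0.5,0) node[anchor=north]{$\frac12$};
\draw (0.75,0.01) -- (0.75,0) node[anchor=north]{$\frac34$};
\draw (1,0) node[anchor=north]{$1$};
\draw (0,0.5) node[anchor=east]{$\frac12$};
\draw (0,0.625) node[anchor=east]{$\frac58$};
\draw (0,1) node[anchor=east]{$1$};
\end{tikzpicture}
\caption{In the coordinates $r$ and $a$, the set $T$ is a trapezoid with two triangles removed.}
\label{figure-T}
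\end{figure}

\begin{proof}[Proof of Proposition \ref{prop-block}]
Let $x=(a_x,b_x)$, $y=(a_y,b_y)$ and $z=(a_z,b_z)$ be points of $T$ with $x+z=2y$. We check the conditions of Definition \ref{defi-block}.

(i) By (\ref{eq-T}) and the triangle inequality,
\[a_x+a_z>2\|b_x\|+2\|b_z\|\ge 2\|b_x+b_z\|=2\|2b_y\|>2a_y-1.\]
Since $a_x+a_z-2a_y$ is an integer, it is non-negative.

(ii) If $a_x=a_y=a_z$, then $g$ is given by the same formula at all three points, so $g(x)+g(z)\equiv 2g(y)\pmod 1$. Both sides lie in $[0,1)$, so they are equal.

(iii) If $a_x=a_y$ and $g(x)=g(y)$, then either formula for $g$ gives $2b_x=2b_y$. Hence $2x=2y=x+z$, and so $x=z$.

It remains to find the area of $T$, for which we may ignore boundaries (see Figure \ref{figure-T}). If $b$ is uniformly distributed in $\T$, then $r=2\|b\|$ is uniformly distributed in $[0,1]$, so we can measure areas in the coordinates $r$ and $a$. The double inequality in (\ref{eq-T}) becomes $r<a<1/2+\min(r,1-r)$. This describes a trapezoid, made up of a parallelogram of area $1/4$ (where $r\le 1/2$) and a triangle of area $1/16$ (where $1/2<r<3/4$). The condition $g(a,b)<1/2$ says that $r<1/2$ if $a\le 5/8$, and that $1/4<r<3/4$ if $a>5/8$. It removes from the trapezoid the two right triangles
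\[\frac12<r<a<\frac58\qquad\text{and}\qquad \frac58<a<r+\frac12<\frac34,\]
whose legs all have length $1/8$. So the area of $T$ is
\[\frac14+\frac1{16}-2\cdot\frac1{128}=\frac{19}{64}.\qedhere\]
\end{proof}

\section{Concluding remarks}
\label{sect-concluding}

The source of the gain over area $1/4$ can be seen by deforming the classical square. For $0\le K\le 4/3$, replace the double inequality in (\ref{eq-T}) by $K\|b\|<a<(1+K\|2b\|)/2$, and the threshold $5/8$ by $1/2$. Conditions (i) to (iii) hold for the same reasons as before, and $K=0$ gives a square. As $K$ grows, we lose an interval of length $K\|b\|$ for each $b$ with $\|b\|<1/4$, and gain an interval of length $K\|2b\|/2$ for each $b$ with $\|2b\|>1/4$ (for such $b$ we have $K\|b\|\le 3K/8\le 1/2$). Both sets of values of $b$ have measure $1/2$. The average loss is $K/8$, while the average gain is $3K/16$. So the area is $1/4+K/32$, which for $K=4/3$ is exactly the value $7/24$ from \cite{EPS}.

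The parameters in Definition \ref{defi-T} were chosen to keep the calculation short, and we do not claim that they are optimal. It would be interesting to know whether our block can be used to improve the tower of Elsholtz and Roth \cite{ER}. Their induction step does not apply to it directly, since it requires all levels to be below $3/4$, whereas the levels $a$ of $T$ fill the whole interval $(0,1)$.

\medskip
\noindent MSC classification: 11B25, 05D05.

\end{document}
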